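\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\alg}{{\rm alg}}

\begin{document}

\baselineskip=15pt

\title[Least similitude of quasi--universal families]{Least
similitude of quasi--universal families of parabolic bundles and
of sheaves on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a moduli space of stable parabolic bundles of rank $n$
and fixed determinant on a complex curve of genus $g$, and suppose
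that $M$ is not fine. Let $p$ be the least prime dividing the order
of the obstruction class. We prove that if $g>p$, then the least
similitude of a quasi--universal family on $M$ is the least
multiplicity of the parabolic structure. For ordinary vector bundles
it is $n$, although the obstruction class has index $\gcd(n,d)$ in
degree $d$. For large $g$, every Azumaya algebra on $M$ of degree
below this bound has trivial Brauer class. We also prove that on any
projective K3 surface, the least similitude on a non--fine smooth
projective moduli space of sheaves of positive rank tends to infinity
with the dimension of the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta$ be a Brauer class on a smooth complex variety $Y$. Over
the function field of $Y$ it is represented by a division algebra,
whose degree is called the index of $\beta$. The index divides the
degree of every Azumaya algebra in the class $\beta$. Auslander and
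Goldman showed that the index is itself such a degree when
$\dim Y\leq 2$ \cite{AG}. Antieau and Williams showed that this fails
in general, using varieties built to approximate classifying spaces
\cite{AW1}, \cite{AW2}. So the least degree of an Azumaya algebra in
a class is a finer invariant than the index.

Now let $Y$ be a moduli space of stable sheaves, possibly with
parabolic structure. Following Mukai \cite[Appendix 2]{Mu}, a
\textit{quasi--universal family of similitude $r$} is a flat family
parametrized by $Y$ whose member at each point $[E]$ is isomorphic to
$E^{\oplus r}$. The case $r=1$ is that of a universal family, and the
obstruction to it is a class $\theta\in\Br(Y)$. The similitudes that
occur are exactly the degrees of the Azumaya algebras in the class
$\theta$. For curves and K3 surfaces their greatest common divisor is
known. Here we study the least one. To our knowledge, no lower bound
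beyond the index was available for these spaces.

Let $X$ be a smooth connected complex projective curve of genus
$g\geq 2$. Take an integer $n\geq 2$ with $(g,n)\neq(2,2)$, a line
bundle $L$ of degree $d$ on $X$, and distinct points
$q_1,\ldots,q_\ell$ of $X$, where $\ell\geq 1$. At each $q_i$
prescribe weights $0\leq\alpha_{i,1}<\cdots<\alpha_{i,a_i}<1$ and
positive multiplicities $r_{i,1},\ldots,r_{i,a_i}$ adding up to $n$.
A parabolic bundle of this type is a vector bundle $E$ of rank $n$
with $\det E\cong L$, equipped with filtrations
$$
E_{q_i}=F_{i,1}\supset\cdots\supset F_{i,a_i}\supset F_{i,a_i+1}=0,
\qquad \dim F_{i,j}/F_{i,j+1}=r_{i,j},
$$
in which $F_{i,j}$ carries the weight $\alpha_{i,j}$. Write $M$ for
the moduli space of the stable ones \cite{MS}. Ordinary stable vector
bundles are included as the case where every $a_i$ is $1$. Put
\begin{equation}\label{mrho}
m=\gcd\bigl(d,\ \{r_{i,j}\}_{i,j}\bigr),
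\qquad \rho=\min_{i,j} r_{i,j}.
\end{equation}
Thus $m$ divides both $\rho$ and $n$.

A universal family on $M$ exists precisely when $m=1$
\cite{Ra}, \cite{BY}, \cite{Ho}. Moreover, $\Br(M)$ is cyclic of
order $m$ with generator $\theta$. This is due to Balaji, Biswas,
Gabber and Nagaraj for vector bundles \cite{BBGN}, and to Biswas and
Dey for parabolic bundles \cite[Theorem 1.1]{BD}.

Our first two results are the following.

\begin{theorem}\label{thm1}
Assume that $m>1$, and let $p$ be the least prime factor of $m$.
Assume also that
\begin{equation}\label{genus}
(n-1)(g-1)>p(\rho-m),
\end{equation}
which is automatic if $g>p$. Then the least similitude of a
quasi--universal family on $M$ is $\rho$.
\end{theorem}

For example, take vector bundles of even rank $n$ and even degree on
any curve of genus at least three. Then $E^{\oplus r}$ can be put in
a family over $M$ for $r=n$, and for no smaller positive $r$.

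\begin{theorem}\label{thm2}
There is an integer $g_0(n)$, depending only on $n$, such that if
$g\geq g_0(n)$, then every Azumaya algebra on $M$ of degree less than
$\rho$ has trivial Brauer class.
\end{theorem}

Next let $S$ be a complex projective K3 surface. Let $\Lambda$ be its
Mukai lattice, and $\Lambda_\alg\subset\Lambda$ the sublattice of
algebraic classes. Take a primitive $v\in\Lambda_\alg$ of positive
rank with $(v,v)\geq 2$, and a polarization which is general with
respect to $v$. The moduli space $M(v)$ of stable sheaves of class
$v$ is smooth and projective of dimension $(v,v)+2$. Put
$$
m(v)=\gcd\{(w,v)\mid w\in\Lambda_\alg\}.
$$
Mukai constructed a universal family when $m(v)=1$ \cite{Mu}. The
class $\theta$ was computed by C\u{a}ld\u{a}raru for two--dimensional
moduli spaces \cite{Ca}, and by Mattei and Meinsma in higher
dimension \cite{MM}.

\begin{theorem}\label{thm3}
Let $S$ be a complex projective K3 surface.
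\begin{enumerate}
\item For each $r\geq 1$ there is a constant $C(S,r)$ with the
following property. If $m(v)>1$ and $\dim M(v)\geq C(S,r)$, then
$M(v)$ has no quasi--universal family of similitude at most $r$.

\item Assume that $S$ has Picard number one, and that all Hodge
endomorphisms of its rational transcendental lattice are scalars, as
holds for a very general polarized K3 surface. If a prime $p$ divides
$m(v)$, then every quasi--universal family on $M(v)$ has similitude
at least
$$
\min\Bigl\{p^{19},\ \frac{\dim M(v)}{4p}\Bigr\}.
$$
\end{enumerate}
\end{theorem}

As in \cite{AW1}, the obstruction comes from the topology of
classifying spaces. We map large skeleta of classifying spaces of
tori into the moduli stack of stable objects. On such a skeleton the
Chern polynomial of a bundle of small rank splits into linear factors
modulo $p$, and symmetry leaves too few choices for the factors.

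We do not treat the genera excluded by \eqref{genus}, and for K3
surfaces we obtain only lower bounds. The constants $g_0(n)$ and
$C(S,r)$ come from a compactness argument and are not explicit.

\section{Weights and Chern polynomials}\label{tools}

This section collects the tools common to curves and surfaces.

Let $Y$ be either $M$ or $M(v)$, and let ${\mathcal Y}$ be the
corresponding stack of stable objects, with universal object $\cE$.
The morphism ${\mathcal Y}\to Y$ is a $\Gm$--gerbe. A sheaf on
${\mathcal Y}$ has \textit{weight} $k$ if each scalar automorphism
$z$ acts on it by $z^k$. Sheaves of weight zero descend to $Y$. The
Azumaya algebras of degree $r$ in the class $k\theta$ are the
descents of the algebras ${\mathcal E}nd(W)$, where $W$ is a vector
bundle of rank $r$ and weight $k$ on ${\mathcal Y}$ (see \cite{Li}).

\begin{lemma}\label{weight}
There is a quasi--universal family of similitude $r$ on $Y$ if and
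only if ${\mathcal Y}$ carries a vector bundle of rank $r$ and weight
one.
\end{lemma}

\begin{proof}
Given such a bundle $W$, the family $\cE\otimes W^\vee$ has weight
zero, and it descends to a quasi--universal family. Conversely, pull
a quasi--universal family back to ${\mathcal Y}$, and take the sheaf
of relative (parabolic) homomorphisms from it to $\cE$. This sheaf
has weight one. It is locally free of rank $r$, because
${\mathcal Y}$ is reduced and ${\rm Hom}(E^{\oplus r},E)$ has
dimension $r$ for every stable $E$.
\end{proof}

Let $R$ be one of the rings $\Z$, $\Z_p$, $\F_p$. By a \textit{Chern
polynomial of rank $r$} over $R$ we mean a homogeneous polynomial
$$
f=t^r+f_1t^{r-1}+\cdots+f_r\in R[x_1,\ldots,x_s,t],
\qquad f_i\in R[x_1,\ldots,x_s].
$$
It \textit{splits} if $f=\prod_{i=1}^r(t+\lambda_i)$ for linear forms
$\lambda_i\in R[x_1,\ldots,x_s]$.

The classifying space of the torus $\Gm^s$ is $(\C P^\infty)^s$. Let
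$B_K$ be its $2K$--skeleton. The ring $H^*(B_K,\Z)$ is the quotient
of $\Z[x_1,\ldots,x_s]$ by all monomials of degree greater than $K$.
For $K\geq r$, we call an integral Chern polynomial $f$
\textit{realizable to order $K$} if some topological complex vector
bundle of rank $r$ on $B_K$ has Chern classes $f_1,\ldots,f_r$.

On the whole classifying space, every vector bundle is a sum of line
bundles, by the work of Dwyer--Zabrodsky and Notbohm \cite{DZ},
\cite{No}. The next two lemmas are substitutes for this on skeleta.
The second paragraph of the first proof is an argument going back to
Serre \cite{Se}.

\begin{lemma}\label{modp}
If a Chern polynomial $f$ of rank $r$ is realizable to an order
$K\geq pr$, then its reduction modulo $p$ splits over $\F_p$.
\end{lemma}

\begin{proof}
Let $W$ realize $f$. Then $f$ is the top Chern class of
$W\boxtimes{\mathcal O}(1)$ on $B_K\times\C P^\infty$. Let $P$ be the
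total Steenrod power, or the total square if $p=2$. It is a ring
homomorphism sending each variable $z$ to $z+z^p$. If
$y_1,\ldots,y_r$ are formal Chern roots of $W$, then
$$
P(f)=f\cdot\prod_{i=1}^r\bigl(1+(t+y_i)^{p-1}\bigr).
$$
The last product is a polynomial in $t,f_1,\ldots,f_r$. Both sides
have degree at most $pr\leq K$, so the identity holds in the
polynomial ring $\F_p[x_1,\ldots,x_s,t]$.

Let $Z\subset\overline{\F}_p^{\,s+1}$ be the cone $f=0$, and let
$\phi$ raise each coordinate to the $p$--th power. The identity shows
that $1+\phi$ maps $Z$ into itself. Conjugating by scalars, so does
$1+b\phi$ for every $b\in\overline{\F}_p$. Any additive polynomial
$1+b_1\phi+\cdots+b_j\phi^j$ is a composite of such maps, as one sees
by choosing a full flag in its kernel. Since $Z$ is a closed cone, it
therefore contains the linear span of $z,\phi z,\phi^2z,\ldots$ for
every $z\in Z$. This span is stable under $\phi$, so it is defined
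over $\F_p$. Hence $Z$ is a finite union of linear subspaces defined
over $\F_p$, and $f$ is a product of linear forms over $\F_p$. Each
of them involves $t$, because $f$ contains the term $t^r$.
\end{proof}

\begin{lemma}\label{padic}
Let $f^{(\nu)}$, $\nu\geq 1$, be Chern polynomials of rank $r$ in a
fixed set of variables, realizable to orders $K_\nu\to\infty$. If
they converge $p$--adically to $f$, then $f$ splits over $\Z_p$.
\end{lemma}

\begin{proof}
For a Chern polynomial $f$, let $\sigma_k(x)$ be the $k$--th Newton
polynomial in $f_1,\ldots,f_r$, with $\sigma_0=r$. There is a unique
linear functional $\mu_f$ on $\Q_p[y_1,\ldots,y_s]$ such that
$\mu_f((x\cdot y)^k)=\sigma_k(x)$ identically in $x$, for all $k$.
For a multi--index $a$ put $\binom ya=\prod_i\binom{y_i}{a_i}$.
Expanding $e^{x\cdot y}$ in two ways gives
$$
\sum_{k\geq 0}\frac{\sigma_k(x)}{k!}
=\sum_a\mu_f\Bigl(\binom ya\Bigr)\prod_i(e^{x_i}-1)^{a_i}.
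$$
If $f$ is realizable to order $K$, the left side restricts to the
Chern character of a bundle on $B_K$. The products
$\prod_i(e^{x_i}-1)^{a_i}$ with $|a|\leq K$ are the Chern characters
of a basis of $K^0(B_K)$. So $\mu_f(\binom ya)\in\Z$ for $|a|\leq K$.
(For $s=1$ these are Schwarzenberger's conditions.)

Now let $f$ be the limit in the statement. By continuity,
$\mu_f(\binom ya)\in\Z_p$ for all $a$. By Mahler's theorem, $\mu_f$
is integration against a $\Z_p$--valued measure $\mu$ on $\Z_p^s$. We
will show that $\mu$ is a sum of $r$ Dirac masses.

Take $x\in\Z^s$, and write $f(x,t)=\prod_i(t+\beta_i)$ with
$\beta_i\in\overline{\Q}_p$. Let $\mu_x$ be the image of $\mu$ under
$y\mapsto x\cdot y$. Its $k$--th moment is $\sum_i\beta_i^k$. So the
polynomial $h(z)=\prod_i(z-\beta_i)\in\Z_p[z]$ satisfies
$\int z^kh(z)\,d\mu_x=0$ for all $k$, and hence $h\mu_x=0$. Thus
$\mu_x$ is a linear combination of Dirac masses at zeros of $h$ in
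$\Z_p$. Comparing moments and using the Vandermonde determinant, we
find that all $\beta_i$ lie in $\Z_p$, and that
\begin{equation}\label{push}
\mu_x=\delta_{\beta_1}+\cdots+\delta_{\beta_r}.
\end{equation}

Fix $j\geq 1$ and a primitive $p^j$--th root of unity
$\zeta\in\overline{\Q}_p$. For $a\in(\Z/p^j)^s$ let $\kappa(a)$ be
the measure of the coset $a+p^j\Z_p^s$. By \eqref{push}, each Fourier
coefficient $\sum_a\kappa(a)\zeta^{x\cdot a}$ is a sum of $r$ powers
of $\zeta$. Fourier inversion gives
$p^{js}\kappa(a)\in\Z[\zeta]\cap\Q_p=\Z$. As $\kappa(a)\in\Z_p$, it
follows that $\kappa(a)\in\Z$. Embedding $\Q(\zeta)$ in $\C$ and
applying Parseval's identity, we get
$$
\sum_a\kappa(a)^2\leq r^2.
$$
So for every $j$, at most $r^2$ cosets have nonzero measure. A coset
of nonzero measure contains such a coset at the next level. Hence
their number is eventually constant, and $\mu$ is a finite linear
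combination of Dirac masses.

Choose $x$ so that $y\mapsto x\cdot y$ is injective on the support of
$\mu$. Then \eqref{push} shows that
$\mu=\delta_{\lambda_1}+\cdots+\delta_{\lambda_r}$ with
$\lambda_i\in\Z_p^s$. Therefore
$\sigma_k(x)=\sum_i(x\cdot\lambda_i)^k$ for all $k$, and Newton's
identities give $f=\prod_i(t+x\cdot\lambda_i)$.
\end{proof}

\begin{lemma}\label{symm}
Let $f=\prod_{i=1}^r(t+\lambda_i)$ be a split Chern polynomial which
is symmetric in $x_1,\ldots,x_N$, where $N>r$. Then in each
$\lambda_i$ the variables $x_1,\ldots,x_N$ have the same coefficient.
\end{lemma}

\begin{proof}
By unique factorization, the symmetric group on $N$ letters permutes
the $\lambda_i$. The orbit of a nonconstant vector of length $N$ has
at least $N$ elements.
\end{proof}

\section{Parabolic bundles and the obstruction class}\label{curve}

In this section we prove Theorem \ref{thm1}.

Let $\cM$ be the stack of all parabolic bundles of the given type,
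stable or not. An isomorphism $\det E\cong L$ is required to exist
but is not part of the data, so all automorphisms of $E$ are allowed.
The stack $\cM$ is smooth and irreducible, and it contains the stack
$\cM^s$ of stable objects as an open substack. In auxiliary parabolic
bundles we allow some of the multiplicities to be zero. Put
$$
c=(n-1)(g-1).
$$
Our assumptions give $c\geq 2$. We begin with a standard dimension
count, of the kind used in \cite{AB}.

\begin{lemma}\label{codim}
The complement of $\cM^s$ in $\cM$ has codimension at least $c$.
\end{lemma}

\begin{proof}
Write $\chi(F,Q)$ for the Euler characteristic of the sheaf of
filtration preserving homomorphisms from $F$ to $Q$. A parabolic
bundle $E$ which is not stable fits in an exact sequence
$0\to F\to E\to Q\to 0$, with induced filtrations, where $F$ and $Q$
have positive ranks $n_1$ and $n_2$, and
$$
n_1\,{\rm pardeg}\,Q-n_2\,{\rm pardeg}\,F\leq 0.
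$$
Any two weights differ by less than one, so the left side is at least
the degree of the sheaf of filtration preserving homomorphisms
$F\to Q$. By Riemann--Roch,
$$
-\chi(F,Q)\geq n_1n_2(g-1)\geq c.
$$

Suppose first that the determinant is not fixed. The stack of such
sequences with given numerical invariants has dimension
$-\chi(F,F)-\chi(Q,Q)-\chi(Q,F)$. The stack of all $E$ has dimension
$-\chi(E,E)$, which is larger by $-\chi(F,Q)$. Fixing $\det E$ lowers
both dimensions by $g$, because tensoring by line bundles of degree
zero permutes the fibers of the determinant transitively. There are
only countably many numerical invariants, so the lemma follows.
\end{proof}

We now pass to topology. The stack $\cM$ is an increasing union of
open substacks $[V/{\rm GL}_b]$ containing $\cM^s$, with $V$ a smooth
variety. Only finitely many families of finite type occur below, so
we may work inside one such substack, which we still call $\cM$. It
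is connected. The homotopy type of a quotient stack is that of its
Borel construction. By Lemma \ref{codim} and general position, the
pair $(\cM,\cM^s)$ is $(2c-1)$--connected. This has two consequences:
\begin{itemize}
\item the restriction $H^i(\cM,\Z)\to H^i(\cM^s,\Z)$ is bijective for
$i\leq 2c-2$, and

\item any map to $\cM$ from a CW complex of dimension at most $2c-2$
is homotopic to a map into $\cM^s$.
\end{itemize}

Let $W$ be a vector bundle of rank $r\geq 1$ and weight $k$ on
$\cM^s$. For $i\leq c-1$, let $\gamma_i\in H^{2i}(\cM,\Z)$ be the
unique class extending $c_i(W)$. The scalar automorphisms of any
$E\in\cM$ define a map $B\Gm\to\cM$. We claim that under this map
\begin{equation}\label{scalar}
\gamma_i\ \longmapsto\ \binom ri(kx)^i\in H^*(B\Gm,\Z)=\Z[x].
\end{equation}
For stable $E$ this is the definition of the weight. These maps
together form a morphism $B\Gm\times\cM\to\cM$, and $\cM$ is
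connected, so \eqref{scalar} holds for every $E$.

Put $s=n/m$. Choose parabolic line bundles $A_1,\ldots,A_s$ such that
exactly $r_{i,j}/m$ of them have weight $\alpha_{i,j}$ at $q_i$, and
such that the $m$--th power of the product of their underlying line
bundles is $L$. This is possible because $m$ divides $d$. Then
\begin{equation}\label{E0}
E_0=A_1^{\oplus m}\oplus\cdots\oplus A_s^{\oplus m}
\end{equation}
is a point of $\cM$.

\begin{lemma}\label{divides}
The integer $m$ divides $rk$.
\end{lemma}

\begin{proof}
The group ${\rm GL}_m$ acts on
$E_0=(A_1\oplus\cdots\oplus A_s)\otimes\C^m$, with its center acting
by scalars. The pullback of $\gamma_1$ to $B{\rm GL}_m$ is a multiple
of the first Chern class of the determinant. On the center it is
therefore a multiple of $mx$. By \eqref{scalar} it equals $rkx$.
\end{proof}

Define
\begin{equation}\label{N}
N=\begin{cases} n-1 & \text{if } m<\rho=n,\\
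\rho & \text{otherwise.}\end{cases}
\end{equation}
Note that $m\leq N\leq\rho$. The point of the next proposition is
that each summand $A_j^{\oplus m}$ in \eqref{E0} can be enlarged to
$A_j^{\oplus N}$ by deforming its complement.

\begin{proposition}\label{polys}
Assume that $r\leq c-1$. Then there are Chern polynomials
$$
f\in\Z[x_1,\ldots,x_s,t],\qquad
h_1,\ldots,h_s\in\Z[y_1,\ldots,y_N,t]
$$
of rank $r$, all realizable to order $c-1$, such that
\begin{enumerate}
\item $f(x,\ldots,x,t)=(t+kx)^r$;
\item each $h_j$ is symmetric in $y_1,\ldots,y_N$;
\item $f(0,\ldots,0,x,0,\ldots,0,t)=h_j(x,\ldots,x,0,\ldots,0,t)$,
where $x$ is in the $j$--th place on the left and is repeated $m$
times on the right.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\gamma=t^r+\gamma_1t^{r-1}+\cdots+\gamma_r$. An action of a
torus on an object of $\cM$ gives a map from its classifying space to
$\cM$. On the skeleton $B_{c-1}$ this map can be deformed into
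$\cM^s$, and then $W$ can be pulled back. So the pullback of $\gamma$
is realizable to order $c-1$.

Let $\Gm^s$ act on $E_0$ by scaling the $s$ summands in \eqref{E0},
and let $f$ be the pullback of $\gamma$. Property (1) is
\eqref{scalar}.

If $m=n$, then $s=1$ and $N=n$. We take for $h_1$ the pullback of
$\gamma$ by the diagonal torus of ${\rm GL}_n$ acting on $E_0$, and
(2) and (3) are clear.

Assume now that $m<n$, so that $N<n$, and fix $j$. Since
$N\leq\rho$, subtracting the multiplicities of $A_j^{\oplus N}$ from
the given ones leaves nonnegative integers. Choose a parabolic bundle
$E''$ of rank $n-N$ with these remaining multiplicities and with
determinant $L\otimes A_j^{-N}$. Then $A_j^{\oplus N}\oplus E''$ lies
in $\cM$, and ${\rm GL}_N$ acts on it through the first summand. Let
$h_j$ be the pullback of $\gamma$ by the diagonal torus of
${\rm GL}_N$. It comes from $B{\rm GL}_N$, so (2) holds.

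The two parabolic bundles
$$
\bigoplus_{l\neq j}A_l^{\oplus m}
\qquad\text{and}\qquad
A_j^{\oplus(N-m)}\oplus E''
$$
have the same rank, multiplicities and determinant. Hence they lie in
a connected stack ${\mathcal N}$ of finite type parametrizing
parabolic bundles $E'$ with these invariants. Consider the morphism
$$
B\Gm\times{\mathcal N}\longrightarrow\cM,
\qquad E'\longmapsto A_j^{\oplus m}\oplus E',
$$
where $\Gm$ scales the first summand. The pullback of $\gamma$ to
$B\Gm\times\{E'\}$ does not depend on $E'$. Its values at the two
bundles above are the two sides of (3).
\end{proof}

\begin{lemma}\label{key}
Let $R$ be $\F_p$ or $\Z_p$. Let $f,h_1,\ldots,h_s$ be split Chern
polynomials of rank $r$ over $R$ satisfying (1), (2) and (3) of
Proposition \ref{polys}. If $r<N$, then $k\in mR$.
\end{lemma}

\begin{proof}
By (2) and Lemma \ref{symm}, every factor of $h_j$ has the form
$t+b(y_1+\cdots+y_N)$ with $b\in R$. So every factor of the right
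side of (3) has the form $t+mbx$. Let $t+\sum_j\lambda_jx_j$ be a
factor of $f$. By (3), each $\lambda_j$ lies in $mR$. By (1), we have
$\sum_j\lambda_j=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The quotients $F_{i,j}/F_{i,j+1}$ of the universal filtrations are
vector bundles of weight one on $\cM^s$. One of them has rank $\rho$.
By Lemma \ref{weight}, the similitude $\rho$ occurs.

Suppose that there is a bundle of weight one and rank $r<\rho$. By
Lemma \ref{divides}, $m$ divides $r$, so $r\leq\rho-m$. As $m\geq 2$,
this gives $r<N$. By \eqref{genus} it also gives $pr\leq c-1$. So
Proposition \ref{polys} applies, and by Lemma \ref{modp} the
polynomials it provides split modulo $p$. Lemma \ref{key} now says
that $1\in m\F_p=0$, a contradiction.
\end{proof}

\section{Parabolic bundles and arbitrary Brauer classes}

We keep the notation of Section \ref{curve}. A nonzero class
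$k\theta$ may have $k$ divisible by every prime factor of $m$.
Reduction modulo $p$ then gives no information, and we use Lemma
\ref{padic} instead.

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $n$, and suppose that there is a sequence of counterexamples with
$g\to\infty$. By \cite{BBGN} and \cite[Theorem 1.1]{BD}, every
nonzero element of $\Br(M)$ is $k\theta$ with $0<k<m$. So each
counterexample gives a vector bundle on $\cM^s$ of weight $k$ and
rank $r<\rho$. The integers $m,\rho,k,r$ are at most $n$. After
passing to a subsequence, we may assume that they are constant and
that $r\leq c-1$.

We have $r<N$. Otherwise \eqref{N} would give $r=n-1$, which is prime
to $m$, and then Lemma \ref{divides} would show that $m$ divides $k$.

Choose a prime $p$ with $k\notin m\Z_p$. Each counterexample gives
polynomials $f,h_1,\ldots,h_s$ as in Proposition \ref{polys}. Since
$\Z_p$ is compact, all of them converge along a subsequence. The
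limits satisfy (1), (2) and (3). They split over $\Z_p$ by Lemma
\ref{padic}, because $c\to\infty$. Lemma \ref{key} gives
$k\in m\Z_p$, contrary to the choice of $p$.
\end{proof}

\section{Sheaves on a K3 surface}

In this section we prove Theorem \ref{thm3}. Here the gerbe is
topologically trivial, so the argument must also use Hodge theory.

Identify $\Lambda$ with $K^0_{\rm top}(S)$. It is free of rank $24$,
and the Mukai pairing $(u,w)=-\chi(u^\vee\cdot w)$ is even and
unimodular. The Mukai vector identifies $\Lambda_\Q$ with
$\bigoplus_iH^{2i}(S,\Q)(i)$, a Hodge structure of weight zero. Let
$G$ be its Mumford--Tate group. It is connected, and it fixes the
Hodge classes in all tensor powers of $\Lambda_\Q$. Its space of
invariants in $\Lambda_\Q$ is $\Lambda_\alg\otimes\Q$.

Write $\dim M(v)=2e$. Let $\cM(v)\to M(v)$ be the gerbe of stable
sheaves, and $\cE$ the universal sheaf on $S\times\cM(v)$. For
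$w\in\Lambda$ put
$$
\cE_w=-{\rm pr}_{2!}\bigl({\rm pr}_1^*w^\vee\cdot\cE\bigr)
\in K^0_{\rm top}(\cM(v)).
$$
This class has rank $(w,v)$. On a fiber $B\Gm$ of the gerbe it
restricts to $(w,v)$ times the standard character.

Fix a basis $w_1,\ldots,w_{24}$ of $\Lambda$, independent of $v$. The
classes $\cE_{w_i}$ define a map
$$
\Phi:\cM(v)\longrightarrow BU^{24}.
$$
Put $A=H^*(BU^{24},\Z)$. This is a polynomial ring on the Chern
classes $c_j(w_i)$, $j\geq 1$, of the $24$ factors. The Whitney
formula defines $c_j(w)\in A$ for every $w\in\Lambda$, and
$\Phi^*c_j(w)=c_j(\cE_w)$. The map $c_1:\Lambda\to A^2$ is an
isomorphism.

\begin{lemma}\label{stable}
The homomorphism $\Phi^*:A^i\to H^i(\cM(v),\Z)$ is bijective for
$i\leq e$. Every map to $BU^{24}$ from a CW complex of dimension less
than $e$ lifts to $\cM(v)$ up to homotopy.
\end{lemma}

\begin{proof}
Since $v$ is primitive, there is $u\in\Lambda$ with $(u,v)=1$. The
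topological line bundle $D=\det\cE_u$ restricts to the standard
character on the fibers of the gerbe. It therefore gives a homotopy
equivalence $\cM(v)\simeq M(v)\times B\Gm$. The class
$\cE\otimes D^{-1}$ descends to a universal class in
$K^0_{\rm top}(S\times M(v))$. Markman proved that the Chern classes
of the K\"unneth factors of a universal class generate the ring
$H^*(M(v),\Z)$ \cite[Theorem 1]{Ma}. These factors have the form
$\cE_w\otimes D^{-1}$. Their Chern classes are integral polynomials
in the $c_j(\cE_w)$ and $c_1(D)=c_1(\cE_u)$. Hence $\Phi^*$ is
surjective.

The variety $M(v)$ has the same Betti numbers as the Hilbert scheme
$S^{[e]}$, to which it is deformation equivalent (see
\cite[Theorem 8.1]{Yo}). G\"ottsche's formula \cite{Go} for the
Poincar\'e polynomials reads
$$
\sum_{e\geq 0}P(S^{[e]},z)\,q^e=\prod_{j\geq 1}
\frac{1}{(1-z^{2j-2}q^j)(1-z^{2j}q^j)^{22}(1-z^{2j+2}q^j)}.
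$$
In every factor except $1/(1-q)$, the exponent of $z$ is at least
that of $q$. So in degrees at most $e$, we obtain $P(S^{[e]},z)$ by
deleting this factor and putting $q=1$. The result is
$(1-z^2)\prod_{j\geq 1}(1-z^{2j})^{-24}$. Therefore
$H^i(\cM(v),\Z)$ has the same rank as the free group $A^i$ for
$i\leq e$, and $\Phi^*$ is bijective in these degrees.

The relative cohomology of $\Phi$ thus vanishes in degrees at most
$e$, and its relative homology vanishes in degrees less than $e$.
Both spaces are simply connected. By the relative Hurewicz theorem,
$\Phi$ is $(e-1)$--connected, which gives the last assertion.
\end{proof}

The ring $A_\Q$ is the symmetric algebra on
$\bigoplus_{j\geq 1}\Lambda_\Q$, where the $j$--th copy consists of
the Chern character components $\ch_j(w)$. This gives each $A^{2j}_\Q$
a Hodge structure of weight zero, and $G$ acts on $A_\Q$ by ring
automorphisms. Neither structure depends on $v$.

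The cohomology of the quotient stack $\cM(v)$ has a Hodge structure
\cite{De}, for which Chern classes of algebraic sheaves are Hodge
classes. By Riemann--Roch,
$$
\ch(\cE_w)=-{\rm pr}_{2*}\bigl(\ch(\cE)\cdot
{\rm pr}_1^*(\ch(w^\vee)\,{\rm td}(S))\bigr).
$$
Hence $\Phi^*:A_\Q^{2j}\to H^{2j}(\cM(v),\Q)(j)$ is a morphism of
Hodge structures.

Let $W$ be an algebraic vector bundle of rank $r$ and weight $k$ on
$\cM(v)$. For $2i\leq e$, let $\gamma_i\in A^{2i}$ be the class with
$\Phi^*\gamma_i=c_i(W)$. It is a Hodge class, so it is fixed by $G$.

\begin{lemma}\label{divK3}
The integer $m(v)$ divides $rk$.
\end{lemma}

\begin{proof}
Since $e\geq 2$, the class $\gamma_1$ is defined, and it equals
$c_1(u)$ for some $u\in\Lambda_\alg$. Restricting to a fiber of the
gerbe gives $rk=(u,v)$.
\end{proof}

Assume from now on that $k=1$ and $2r<e$, and put
$$
\gamma=t^r+\gamma_1t^{r-1}+\cdots+\gamma_r\in A[t].
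$$
Let $T=(\Gm^{r+1})^{24}$. Map $BT$ to $BU^{24}$ by taking the sum of
the $r+1$ standard line bundles in each of the $24$ blocks. Let $f$
be the pullback of $\gamma$ to $BT$. By Lemma \ref{stable}, $f$ is
realizable to every order $K\geq r$ with $2K<e$.

\begin{lemma}\label{roots}
Let $R$ be $\F_p$ or $\Z_p$.
\begin{enumerate}
\item Let $\delta=t^r+\delta_1t^{r-1}+\cdots+\delta_r$ with
$\delta_i\in A^{2i}\otimes R$. If the pullback of $\delta$ to $BT$
splits, then $\delta=\prod_{i=1}^r(t+c_1(u_i))$ with
$u_i\in\Lambda\otimes R$.

\item If $p$ divides $m(v)$ and
$\gamma\equiv\prod_{i=1}^r(t+c_1(u_i))$ modulo $p$, then no $u_i$
lies in $\Lambda_\alg\otimes\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of $\delta$ is symmetric in each block of $r+1$
variables. By Lemma \ref{symm}, each of its linear forms is a
combination of the $24$ block sums. So it is the pullback of some
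$c_1(u_i)$. Pullback is injective on $A^{2j}\otimes R$ for
$j\leq r+1$, because the elementary symmetric polynomials are
algebraically independent. This proves (1).

For (2), apply $\Phi^*$ and restrict to a fiber of the gerbe. We get
$(t+x)^r=\prod_i(t+(u_i,v)x)$ over $\F_p$, so every $(u_i,v)$ is $1$.
But the pairing with $v$ vanishes on $\Lambda_\alg\otimes\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(1)]
Suppose that the statement fails. Then for some fixed $r$ there are
moduli spaces $M(v_\nu)$, with $m(v_\nu)>1$ and dimensions tending to
infinity, whose gerbes carry bundles of rank $r$ and weight one. Each
$m(v_\nu)$ divides $r$ by Lemma \ref{divK3}. So we may assume that
one prime $p$ divides all of them.

The corresponding polynomials $\gamma^{(\nu)}$ lie in a fixed
finitely generated subgroup of $A[t]$. Pass to a subsequence along
which they converge $p$--adically, with limit $\delta$. By Lemma
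\ref{padic} and Lemma \ref{roots}(1),
$$
\delta=\prod_{i=1}^r(t+c_1(u_i)),\qquad u_i\in\Lambda\otimes\Z_p.
$$
The coefficients of each $\gamma^{(\nu)}$ are $G$--invariant, hence so
are those of $\delta$. By unique factorization,
$G(\overline{\Q}_p)$ permutes the $u_i$. Since $G$ is connected, it
fixes each of them. As $\Lambda_\alg$ is a primitive sublattice, we
conclude that $u_i\in\Lambda_\alg\otimes\Z_p$. For large $\nu$ we
have $\gamma^{(\nu)}\equiv\delta$ modulo $p$. This contradicts Lemma
\ref{roots}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(2)]
Let $W$ have weight one and rank $r<\dim M(v)/(4p)$. We must show
that $r\geq p^{19}$. Since $2pr<e$, Lemmas \ref{modp} and \ref{roots}
give
$$
\gamma\equiv\prod_{i=1}^r(t+c_1(u_i))\pmod p,
\qquad u_i\notin\Lambda_\alg\otimes\F_p.
$$

Let $\Lambda_{\rm tr}$ be the orthogonal complement of
$\Lambda_\alg$. By Zarhin's theorem \cite{Za}, our hypothesis implies
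that $G={\rm SO}(\Lambda_{\rm tr}\otimes\Q)$. Let $\Gamma$ be the
group of isometries of $\Lambda$ that have determinant one and are
trivial on $\Lambda_\alg$. An element $\tau\in\Gamma$ acts on $A$ by
$c_j(w)\mapsto c_j(\tau w)$, in agreement with its action as an
element of $G(\Q)$. So $\Gamma$ fixes $\gamma$ and permutes the
$u_i$. It suffices to show that the orbit of $u=u_1$ has at least
$p^{19}$ elements.

Since $S$ has Picard number one, $\Lambda_{\rm tr}$ has rank $21$ and
contains a hyperbolic plane. Write it as an orthogonal sum
$\langle a,b\rangle\oplus\Lambda'$, with $(a,a)=(b,b)=0$ and
$(a,b)=1$. It is generated by $b$ and the vectors
$a+z-\frac12(z,z)b$ with $z\in\Lambda'$. Each of these generators
belongs to such a hyperbolic pair. Since $\Lambda$ is unimodular and
$u\notin\Lambda_\alg\otimes\F_p$, one of them pairs nontrivially with
$u$. After changing the decomposition, we may assume that
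$(u,a)\neq 0$ in $\F_p$.

For each $z\in\Lambda'$, the Eichler transvection
$$
w\longmapsto w+(w,a)z-(w,z)a-\tfrac12(z,z)(w,a)a
$$
belongs to $\Gamma$. Modulo $a$, it sends $u$ to $u+(u,a)z$. The
lattice $\Lambda'$ has rank $19$, so this produces $p^{19}$ distinct
elements of the orbit.
\end{proof}

\section{Existence of Azumaya maximal orders}

We end by applying the theorems to the question of Auslander and
Goldman for these moduli spaces. Let $Y$ be $M$ or $M(v)$, and in the
second case write $m=m(v)$. Let $\Delta$ be the division algebra over
$\C(Y)$ that represents $\theta$.

The degree of $\Delta$ is $m$. This is known, and we recall the
reason. The index of $\theta$ divides the rank of every coherent
sheaf of weight one. For a curve, it therefore divides all the
$r_{i,j}$ and the Euler characteristic $d+n(1-g)$. For a K3 surface,
it divides the rank $(w,v)$ of $\cE_w$ for every algebraic $w$. So
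the index divides $m$. Conversely, if $k\theta=0$, then there is a
line bundle of weight $k$, and $m$ divides $k$ by Lemma \ref{divides}
or Lemma \ref{divK3}. Thus $m$ divides the order of $\theta$, which
divides the index.

It follows that $\Delta$ contains an Azumaya order over $Y$ if and
only if there is a quasi--universal family of similitude $m$. From
Theorems \ref{thm1} and \ref{thm3} we obtain the following.

\begin{corollary}
Assume that $m>1$.
\begin{enumerate}
\item Under the condition \eqref{genus}, the algebra $\Delta$
contains an Azumaya order over $M$ if and only if some multiplicity
$r_{i,j}$ equals $m$. For ordinary vector bundles, this happens if
and only if $n$ divides $d$.

\item For a fixed K3 surface and a fixed value of $m(v)$, the algebra
$\Delta$ contains no Azumaya order over $M(v)$ once $\dim M(v)$ is
large enough.
\end{enumerate}
\end{corollary}

For instance, let ${\rm Pic}(S)=\Z H$, and take the Mukai vectors
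$v=(2,H,-2j)$ with $j\geq 0$. Then $m(v)=2$, so $\Delta$ is an
unramified quaternion algebra on the projective hyperk\"ahler
manifold $M(v)$, whose dimension is $H^2+8j+2$. The least degree of
an Azumaya algebra in its class tends to infinity with $j$. If $S$ is
very general, then $\Delta$ has no Azumaya order as soon as
$\dim M(v)\geq 18$.

\end{document}
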